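\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:homeo}}
\newtheorem*{introB}{Theorem \ref{thm:iso}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\Spr}[2]{\mathfrak{B}^{#1}_{#2}}
\newcommand{\Tor}{T^{n-k}_k}
\newcommand{\Mat}{B^{n-k}_k}
\newcommand{\OI}{OI^{n-k}_k}
\newcommand{\OH}{OH^*(\Spr{n-k}{k}(\bC))}
\DeclareMathOperator{\OPol}{OPol}
\DeclareMathOperator{\diag}{diag}
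\DeclareMathOperator{\ev}{ev}

\title[Real two-row Springer fibers]{An elementary approach to real two-row Springer fibers and odd cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eberhardt--Naisse--Wilbert that a real two-row Springer fiber is a union of tori indexed by crossingless matchings, and that its integral cohomology ring is the odd cohomology ring of Lauda--Russell. The tori arise from cancellations in a product of $2\times 2$ matrices. The ring is computed by pairing monomials with subtori. The proof uses no previous results on complex Springer fibers and no reduction modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Two-row Springer fibers} $\Spr{n-k}{k}$ parametrize the complete flags stable under a nilpotent operator of Jordan type $(n-k,k)$. In his work on the center of the arc algebra, Khovanov~\cite{khovanov} conjectured that $\Spr{k}{k}(\bC)$ is homeomorphic to a union of products of $2$-spheres, one for each crossingless matching. Wehrli~\cite{wehrli} and Russell--Tymoczko~\cite{RT} proved this, and Russell~\cite{russell} treated all two-row shapes. These proofs rest on a diffeomorphism of Cautis--Kamnitzer~\cite{CK} and on the known description of the irreducible components~\cite{spaltenstein,fung}.

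Motivated by \emph{odd Khovanov homology}, Lauda--Russell~\cite{LR} defined an analog $\OH$ of the cohomology of the Springer fiber in which the generators anticommute. For $n=2k$, Naisse--Vaz~\cite{NV} identified it with the cohomology of the space obtained from Khovanov's by using circles in place of $2$-spheres. Eberhardt--Naisse--Wilbert~\cite{ENW} defined this space $\Tor$ for all $k\le n/2$, recognized it as the \emph{real} Springer fiber, and computed its cohomology.

They obtain the homeomorphism from the complex one by Galois descent. For the cohomology, they adapt the cell decompositions and the Mayer--Vietoris induction of~\cite{khovanov,russell}, take the verification of the relations and the surjectivity argument from~\cite{NV}, and prove injectivity by reducing modulo $2$. This last step uses results of~\cite{LR} together with the presentation of the cohomology of the complex fiber~\cite{DP}.

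\smallskip

The purpose of this note is to prove both statements directly, without any of these inputs.

\subsection*{Main results}
We prove the following two theorems, which are \cite[Theorems 2.4 and 3.6]{ENW}, for all $0\le k\le n/2$.

\begin{introA}
The real Springer fiber $\Spr{n-k}{k}(\bR)$ is homeomorphic to $\Tor=\bigcup_\ba T_\ba$, in such a way that the real loci of the irreducible components correspond to the tori $T_\ba$.
\end{introA}

To a line $L$ in the plane we attach the matrix $g_L$ that acts by a variable $t$ on $L$ and by $1$ on $L^\perp$. A point of the Springer fiber is then a factorization of $\diag(t^{n-k},t^k)$ into $n$ such matrices. Two perpendicular neighbors multiply to the scalar $t$, while a product without perpendicular neighbors has the largest possible degree. So exactly $k$ pairs must cancel, and they form a crossingless matching.

\begin{introB}
The assignment $x_i\mapsto X_i$ defines an isomorphism of rings
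\[
h:\OH\xrightarrow{\simeq}H^*(\Tor,\bZ).
\]
\end{introB}

Here $X_i$ is the class coming from the $i$th circle. The group $H^*(\Tor,\bZ)$ needs at most $\binom nk$ generators, and there are $\binom nk$ monomials in the $X_i$ that pair unitriangularly with subtori of the $T_\ba$. This shows in one step that these monomials are a basis and that the $T_\ba$ detect all cohomology classes. The odd relations then hold on each $T_\ba$ because of a single identity in the exterior algebra.

Besides basic algebraic topology, we use only the triangulability of real algebraic sets, the identity theorem for analytic functions, and the ballot theorem. The later results of~\cite{ENW}, on the odd TQFT and odd arc algebras, are not treated here.

\subsection*{Relation to earlier work}
Several ingredients are borrowed, although we prove all that we need. The matrices $g_L$ are the classical Blaschke--Potapov factors, and their use for parametrizing lattices is familiar from loop groups~\cite{PS}. The resulting coordinates are those of Cautis--Kamnitzer (Remark~\ref{rem:CK}), and the equations of the components are Fung's~\cite{fung}. Admissible monomials, the straightening argument of Lemma~\ref{lem:span} and the idea of comparing with $\binom nk$ come from Khovanov's treatment of the even $(k,k)$-case~\cite[\S4]{khovanov}. Lemma~\ref{lem:squares} is due to Lauda--Russell. Lemma~\ref{lem:bound} uses the recursion behind Spaltenstein's paving~\cite{spaltenstein}. Our subtori are real versions of the cycles given by dotted matchings in~\cite{RT,russell}; see also Eve--Strickland~\cite{ES} for their duality with monomials in the complex case.

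What this note adds is the degree argument of Proposition~\ref{prop:cancel}, the short proof of the odd relations in Lemma~\ref{lem:relations}, and the arrangement of Proposition~\ref{prop:basis}, which replaces both the Mayer--Vietoris induction and the reduction modulo $2$.

\section{Real two-row Springer fibers as unions of tori}\label{sec:top}

Throughout, $0\le k\le n/2$ and $[n]:=\{1,\dots,n\}$. The field $F$ is $\bR$ or $\bC$, and sets of $F$-points carry the Euclidean topology.

\subsection{Springer fibers and crossingless matchings}
For $m,l\ge0$, let $z$ act on the vector space with basis $e_1,\dots,e_m,f_1,\dots,f_l$ by $ze_i=e_{i-1}$ and $zf_i=f_{i-1}$, where $e_0=f_0=0$. The \emph{Springer fiber} $\Spr{m}{l}$ is the variety of complete flags $0=V_0\subset V_1\subset\dots\subset V_{m+l}$ in this space with $zV_i\subset V_{i-1}$ for all $i$. Note that $\Spr m0$ is a point, since necessarily $V_i=\ker z^i$.

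A \emph{crossingless matching} $\ba$ of $[n]$ is a set of disjoint pairs $(i,j)$ with $i<j$, called \emph{arcs}, such that the points strictly between the ends of any arc are paired among themselves. In particular, $j-i$ is odd. The unpaired points are called \emph{rays}. Let $\Mat$ be the set of crossingless matchings of $[n]$ with $k$ arcs.

\begin{defn}[\cite{ENW}]
Let $p:=(0,1)\in S^1\subset\bR^2$. For $\ba\in\Mat$, let $T_\ba\cong(S^1)^k$ be the set of $(x_1,\dots,x_n)\in(S^1)^n$ such that $x_i=x_j$ for every arc $(i,j)$ and $x_i=(-1)^ip$ for every ray $i$. Put
\[
\Tor:=\bigcup_{\ba\in\Mat}T_\ba .
\]
\end{defn}

\begin{thm}\label{thm:homeo}
The real Springer fiber $\Spr{n-k}{k}(\bR)$ is homeomorphic to $\Tor$, in such a way that the real loci of the irreducible components correspond to the tori $T_\ba$.
\end{thm}

\subsection{Flags as products of matrices}
Give $F^2$ the standard inner product, with orthonormal basis $e,f$. Regard $z$ as a variable, put $t:=z^{-1}$, and let $M:=F[z]^2\subset F[z,t]^2$. A \emph{chain} is a sequence of $F$-subspaces $M=M_0\subset M_1\subset\dots\subset M_n$ of $F[z,t]^2$ with
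\[
\dim M_i/M_{i-1}=1\quad\text{and}\quad M_i\subset tM_{i-1}.
\]
Let $D:=\diag(t^{n-k},t^k)$. The quotient $DM/M$ has the basis $e_i=t^ie$ ($1\le i\le n-k$), $f_i=t^if$ ($1\le i\le k$), on which $z$ acts as above. Setting $V_i=M_i/M$, we identify $\Spr{n-k}{k}(F)$ with the set of chains that end at $M_n=DM$.

For a line $L\subset F^2$, let $\pi_L$ be the orthogonal projection onto $L$, and define
\[
g_L:=t\,\pi_L+\pi_{L^\perp}\in \operatorname{GL}_2(F[z,t]).
\]
Using the decomposition $F^2=L\oplus L^\perp$, we see that
\begin{equation}\label{eq:g}
g_LM=M\oplus tL\qquad\text{and}\qquad g_Lg_{L^\perp}=t .
\end{equation}

\begin{lem}\label{lem:chains}
The formula $M_i=g_{L_1}\cdots g_{L_i}M$ gives a bijection between tuples of lines $(L_1,\dots,L_n)\in\bP^1(F)^n$ and chains.
\end{lem}

\begin{proof}
Suppose that $M_{i-1}=gM$ with $g\in\operatorname{GL}_2(F[z,t])$. The choices for $M_i$ are the spaces $gN$ with $M\subset N\subset tM=M\oplus tF^2$ and $\dim N/M=1$. By~\eqref{eq:g}, these $N$ are exactly the spaces $g_LM$, and $L$ is determined by $N$.
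\end{proof}

\subsection{Cancellation}
We call a tuple $(L_1,\dots,L_n)$ \emph{adapted} to a crossingless matching $\ba$ if $L_j=L_i^\perp$ for every arc $(i,j)$. Suppose this holds, that $\ba$ has $r$ arcs, and that $R_1,\dots,R_{n-2r}$ are the lines at the rays, from left to right. Applying~\eqref{eq:g} to the arcs, innermost first, gives
\begin{equation}\label{eq:cancel}
g:=g_{L_1}\cdots g_{L_n}=t^r\,g_{R_1}\cdots g_{R_{n-2r}} .
\end{equation}
For $\ba\in\Mat$, let $\bP_\ba(F)\cong\bP^1(F)^k$ be the set of tuples adapted to $\ba$ that have the line $\brak e$ at every ray.

\begin{prop}\label{prop:cancel}
\leavevmode
\begin{enumerate}
\item A tuple adapted to $\ba\in\Mat$ satisfies $gM=DM$ if and only if it lies in $\bP_\ba(F)$.
\item Every tuple with $gM=DM$ is adapted to some $\ba\in\Mat$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $m:=n-2k$. By~\eqref{eq:cancel}, the condition reads $g_{R_1}\cdots g_{R_m}M=\diag(t^m,1)M$. Since $\Spr m0$ is a point, Lemma~\ref{lem:chains} shows that this has exactly one solution. As $g_{\brak e}=\diag(t,1)$, the solution is $R_1=\dots=R_m=\brak e$.

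(2) Delete two neighboring perpendicular lines from the tuple, record their original positions as an arc, and repeat for as long as possible. We obtain a crossingless matching, with $r$ arcs say, to which the tuple is adapted. No two consecutive lines $R_s,R_{s+1}$ are perpendicular, so $\pi_{R_s}$ maps $R_{s+1}$ onto $R_s$. Hence the product $\pi_{R_1}\cdots\pi_{R_{n-2r}}$ is nonzero. By~\eqref{eq:cancel} it is the leading coefficient of $g$, so $g$ has degree $n-r$ in $t$. Thus the highest power of $t$ occurring in an element of $gM$ is $t^{n-r}$. For $DM$ it is $t^{n-k}$. Therefore $r=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Lemma~\ref{lem:chains} and Proposition~\ref{prop:cancel} give a bijection
\[
\varphi:\bigcup_{\ba\in\Mat}\bP_\ba(F)\longrightarrow\Spr{n-k}{k}(F).
\]
By~\eqref{eq:g}, the space $V_i$ is the sum of the images in $DM/M$ of the lines $g_{L_1}\cdots g_{L_{s-1}}tL_s$ with $s\le i$. So $\varphi$ is real-analytic on each $\bP_\ba(F)$, as a map to the flag manifold. It is then a continuous bijection of compact Hausdorff spaces, hence a homeomorphism.

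Define $\Psi:\bP^1(\bR)\xrightarrow{\simeq}S^1$ by $\brak{\cos\theta\,e+\sin\theta\,f}\mapsto(\sin2\theta,\cos2\theta)$. Then $\Psi(\brak e)=p$ and $\Psi(L^\perp)=-\Psi(L)$. Since the ends of an arc have opposite parity, the change of coordinates $x_i=(-1)^i\Psi(L_i)$ takes $\bP_\ba(\bR)$ onto $T_\ba$. This gives the homeomorphism $\Spr{n-k}{k}(\bR)\cong\Tor$.

It remains to identify the components. For $\ba\in\Mat$, let $K_\ba\subset\Spr{n-k}{k}$ be the closed subvariety, defined over $\bR$, on which
\[
z^{(j-i+1)/2}\,V_j\subset V_{i-1}\qquad\text{for all arcs }(i,j)\text{ of }\ba .
\]
The condition for $(i,j)$ says that $g_{L_i}\cdots g_{L_j}M\subset t^{(j-i+1)/2}M$. If the arcs inside $(i,j)$ join perpendicular lines, it reduces to $g_{L_i}g_{L_j}M\subset tM=g_{L_i}g_{L_i^\perp}M$, that is, to $L_j=L_i^\perp$. Working outwards, we find that $K_\ba(F)$ consists of the points of the fiber whose tuple is adapted to $\ba$. So $K_\ba(F)=\varphi(\bP_\ba(F))$ by Proposition~\ref{prop:cancel}(1). In particular, the $K_\ba$ cover the fiber, and none contains another.

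Finally, suppose $K_\ba(\bC)$ is the union of two Zariski closed subsets. Their preimages are closed real-analytic subsets covering the connected manifold $\bP_\ba(\bC)$. One of them has an interior point, so it is all of $\bP_\ba(\bC)$ by the identity theorem. Hence the $K_\ba$ are geometrically irreducible, and they are the irreducible components.
\end{proof}

\begin{rem}\label{rem:CK}
For $F=\bC$, the argument also proves Khovanov's conjecture and its extension to all two-row shapes. The map $\varphi^{-1}$ is the one of Cautis--Kamnitzer~\cite{CK}. Indeed, $g_L$ is unitary for $|t|=1$, so the orthogonal complement of $M_{i-1}$ in $M_i$ is $g_{L_1}\cdots g_{L_{i-1}}tL_i$, and setting $t=1$ returns $L_i$.
\end{rem}

\section{The cohomology ring}\label{sec:coh}

All cohomology has integer coefficients. Fix a generator of $H^1(S^1)$, and let $X_i\in H^1(\Tor)$ be its pullback along the $i$th coordinate. We use the same name for its restrictions to subspaces.

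\subsection{Odd cohomology}
Let $\OPol_n$ be the ring generated by $x_1,\dots,x_n$, of degree $1$, subject to $x_ix_j=-x_jx_i$ for $i\ne j$. For $S\subset[n]$, put $x_i^S:=(-1)^{s-1}x_i$ if $i$ is the $s$th smallest element of $S$, and $x_i^S:=0$ if $i\notin S$. The \emph{odd partially symmetric function} $\varepsilon_r^S$ is the degree $r$ part of the ordered product
\[
(1+x_1^S)(1+x_2^S)\cdots(1+x_n^S).
\]

\begin{defn}[\cite{LR}]
Let $\OI\subset\OPol_n$ be the left ideal generated by all
\[
\varepsilon_r^S\qquad\text{with}\qquad r>\min(k,\,n-|S|).
\]
The \emph{odd cohomology} of the Springer fiber is $\OH:=\OPol_n/\OI$.
\end{defn}

The list of generators in~\cite{ENW} also requires $|S|>k$ and $r\le|S|$. This only omits elements that are zero.

\begin{lem}\label{lem:squares}
We have $x_i^2\in\OI$ for all $i$.
\end{lem}

\begin{proof}
Write $\varepsilon_1^{[n]}=u+y+v$, where $y=(-1)^{i-1}x_i$ and where $u$ and $v$ collect the terms of index less than $i$ and greater than $i$, respectively. Removing $i$ from $[n]$ changes the signs of the later variables, so
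\[
\varepsilon_2^{[n]}-\varepsilon_2^{[n]\setminus\{i\}}=uy+yv+2uv .
\]
Subtracting this from $(2u+y)\,\varepsilon_1^{[n]}$ leaves $y^2+2u^2=x_i^2+2\sum_{j<i}x_j^2$. This element therefore lies in $\OI$, and we conclude by induction on $i$.
\end{proof}

The $x_i^2$ are central, so $\OH$ is the quotient of the exterior algebra on $x_1,\dots,x_n$ by a homogeneous left ideal. Such an ideal is two-sided, so $\OH$ is a graded ring.

\begin{thm}\label{thm:iso}
The assignment $x_i\mapsto X_i$ defines an isomorphism of rings
\[
h:\OH\xrightarrow{\simeq}H^*(\Tor).
\]
\end{thm}

\subsection{Admissible monomials}
For $J=\{j_1<\dots<j_r\}\subset[n]$, write $x_J:=x_{j_1}\cdots x_{j_r}$, define $X_J$ likewise, and call $w(J):=j_1+\dots+j_r$ the \emph{weight} of $J$. We say that $J$ is \emph{admissible} if $r\le k$ and $j_s\ge2s$ for all $s$. By the ballot theorem, there are $\binom nr-\binom n{r-1}$ admissible sets of each size $r\le k$. Their total number is thus
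\[
N:=\binom nk .
\]

\begin{lem}\label{lem:span}
The monomials $x_J$ with $J$ admissible span $\OH$.
\end{lem}

\begin{proof}
The $x_J$ with $J\subset[n]$ span by Lemma~\ref{lem:squares}. If $r=|J|>k$, then $x_J=\pm\varepsilon_r^J=0$. Suppose that $j_s<2s$ for some $s$, and let
\[
S:=\{j_1,\dots,j_s\}\cup\{j_s+1,\dots,n\}.
\]
Then $n-|S|=j_s-s<s$, so $\varepsilon_s^S=0$. This relation expresses $x_{j_1}\cdots x_{j_s}$ as an integer combination of monomials of larger weight. Multiplying by $x_{j_{s+1}}\cdots x_{j_r}$ does the same for $x_J$. The claim follows by descending induction on the weight.
\end{proof}

\subsection{A basis of the cohomology}

\begin{lem}\label{lem:bound}
The abelian group $H^*(\Spr ml(\bR))$ can be generated by $\binom{m+l}{l}$ elements.
\end{lem}

\begin{proof}
We induct on $m+l$. By symmetry we may assume $m\ge l$, and the case $l=0$ is a point. Otherwise, $V_1$ is a line in $\ker z=\brak{e_1,f_1}$. Passing to the quotient by $V_1$ identifies the closed subset $Z:=\{V_1=\brak{e_1}\}$ with $\Spr{m-1}{l}(\bR)$, and the subset $\{V_1=\brak{f_1}\}$ with $\Spr{m}{l-1}(\bR)$.

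For $c\in\bR$, the automorphism $e_i\mapsto e_i$, $f_i\mapsto f_i+ce_i$ commutes with $z$ and moves $\brak{f_1}$ to $\brak{f_1+ce_1}$. So the complement $U$ of $Z$ is homeomorphic to $\bR\times\Spr{m}{l-1}(\bR)$. A pair of compact real algebraic sets can be triangulated~\cite[Theorem 9.2.1]{BCR}, so we have the usual exact sequence
\[
H^{*-1}(\Spr{m}{l-1}(\bR))\cong H^*_c(U)\longrightarrow H^*(\Spr ml(\bR))\longrightarrow H^*(\Spr{m-1}{l}(\bR)).
\]
A subgroup of a finitely generated abelian group needs no more generators than the group does. Hence $\binom{m+l-1}{l-1}+\binom{m+l-1}{l}=\binom{m+l}{l}$ elements suffice for the middle term.
\end{proof}

\begin{prop}\label{prop:basis}
The classes $X_J$ with $J$ admissible form a basis of $H^*(\Tor)$. A class that restricts to zero on every $T_\ba$ is zero.
\end{prop}

\begin{proof}
Let $J=\{j_1<\dots<j_r\}$ be admissible. For $s=1,\dots,r$ in turn, join $j_s$ by an arc to the nearest unpaired point $i_s$ on its left. Such a point exists because $j_s-1>2(s-1)$. Then join the two leftmost rays, and do so $k-r$ times in all. The result is a matching $\ba\in\Mat$. Let $T_J\subset T_\ba$ be the subtorus on which the coordinates at these last $k-r$ arcs equal $p$. It has coordinates $x_{j_1},\dots,x_{j_r}$, and we orient it so that $\brak{X_J,[T_J]}=1$.

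On $T_J$ we have $X_{i_s}=X_{j_s}$ for each $s$, and all other $X_i$ vanish. So $\brak{X_I,[T_J]}\neq0$ forces $I$ to consist of one end of each arc $(i_s,j_s)$, and then $I=J$ or $w(I)<w(J)$. If we order the admissible sets by weight, the matrix $(\brak{X_I,[T_J]})_{I,J}$ is therefore unitriangular. In other words,
\[
\ev:H^*(\Tor)\longrightarrow\bZ^N,\qquad\alpha\mapsto(\brak{\alpha,[T_J]})_{J\text{ admissible}},
\]
sends the admissible monomials to a basis of $\bZ^N$.

By Theorem~\ref{thm:homeo} and Lemma~\ref{lem:bound}, there is a surjection $\bZ^N\to H^*(\Tor)$. Its composite with $\ev$ is a surjective endomorphism of $\bZ^N$, hence is injective. So $\ev$ is an isomorphism. This proves the first claim, and also the second, since each $T_J$ lies in some $T_\ba$.
\end{proof}

\begin{exe}
For $n=4$ and $k=2$, the basis is $1,X_2,X_3,X_4,X_2X_4,X_3X_4$. The two-dimensional subtori are $T_{\{2,4\}}=\{(x,x,y,y)\}$ and $T_{\{3,4\}}=\{(y,x,x,y)\}$. The class $X_2X_4$ pairs to $1$ with both, while $X_3X_4$ pairs to $0$ with the first and to $1$ with the second.
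\end{exe}

\subsection{The odd relations}
The ring $H^*(T_\ba)$ is an exterior algebra on $k$ generators. In it, $X_i=X_j$ for each arc $(i,j)$ and $X_i=0$ for each ray $i$. We say that an element has \emph{degree at most $d$} if its homogeneous parts of higher degree vanish.

\begin{lem}\label{lem:relations}
Let $\ba\in\Mat$. The homomorphism $\OPol_n\to H^*(T_\ba)$, $x_i\mapsto X_i$, sends $\varepsilon_r^S$ to zero whenever $r>\min(k,n-|S|)$.
\end{lem}

\begin{proof}
For $r>k=\dim T_\ba$ this is clear. Let $y_i$ be the image of $x_i^S$. We claim that for every interval $I\subset[n]$ that is a union of arcs and rays, the ordered product
\[
E_I:=\prod_{i\in I}(1+y_i)
\]
has degree at most $|I\setminus S|$. The case $I=[n]$ then finishes the proof.

We induct on $|I|$. If $I$ is empty or a single ray, then $E_I=1$. If $I$ splits into two shorter such intervals, we add their bounds. Otherwise $I=[i,j]$ for an arc $(i,j)$. Put $I':=[i+1,j-1]$ and $d:=|I'\setminus S|$, so that $E:=E_{I'}$ has degree at most $d$.

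If $i$ or $j$ is not in $S$, then one of $y_i,y_j$ is zero, and $E_I$ has degree at most $d+1\le|I\setminus S|$. Suppose both are in $S$. As $|I'|$ is even, the number of elements of $S$ between them has the parity of $d$. Hence $y_j=-(-1)^dy$, where $y:=y_i$. Since $yEy=0$, we get
\[
E_I=(1+y)\,E\,(1-(-1)^dy)=E+\bigl(yE-(-1)^dEy\bigr).
\]
The degree $d$ part of $E$ contributes nothing to the last bracket, by graded commutativity. So $E_I$ has degree at most $d=|I\setminus S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The $X_i$ anticommute, so $x_i\mapsto X_i$ defines a ring homomorphism $\OPol_n\to H^*(\Tor)$. By Lemma~\ref{lem:relations} and the second part of Proposition~\ref{prop:basis}, it vanishes on $\OI$. The induced homomorphism $h$ takes the spanning family of Lemma~\ref{lem:span} to the basis of Proposition~\ref{prop:basis}, so it is bijective.
\end{proof}

Together with Theorem~\ref{thm:homeo}, this computes the cohomology of the real Springer fiber.

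\begin{cor}
The graded rings $H^*(\Spr{n-k}{k}(\bR))$ and $\OH$ are isomorphic. Their degree $r$ part is free of rank $\binom nr-\binom n{r-1}$ for $0\le r\le k$, and is zero otherwise.
\end{cor}

\end{document}
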